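\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dive}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\into}{\int_\Omega}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\cc}{\mathfrak{C}}
\newcommand{\HH}{\mathcal{H}}

\title[A short proof for nonlocal Cahn-Hilliard cross-diffusion]{A short proof of existence and local asymptotics for a cross-diffusion system with nonlocal Cahn-Hilliard terms}
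\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the results of Davoli, Marino, Pietschmann and Zamponi on a multicomponent nonlocal Cahn-Hilliard system with degenerate mobility: weak solutions exist globally in time, and they converge to solutions of the local system as the interaction radius $\eps$ vanishes. We approximate the system by an ordinary differential equation in $L^\infty$ in which pairs of species exchange their positions. This equation preserves the volume constraints and dissipates the original energy, so one estimate and one limit suffice. Existence holds for all measurable initial data. The smallness of $\eps$ used in the original proof is replaced by a weaker, explicit condition. A counterexample shows that this condition cannot be dropped, and that for two species it is optimal up to the endpoint.
\end{abstract}

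\maketitle

\section{Introduction}

This paper concerns a mixture of $n+1$ species, $n\ge1$, which fill the flat torus $\Om=\R^d/\Z^d$, $d=2,3$, during a time interval $(0,T)$. The vector $\bu=(u_0,\dots,u_n)$ of their volume fractions takes values in the simplex
\[
\Sigma:=\Big\{\xi\in[0,1]^{n+1}:\ \sum_{i=0}^n\xi_i=1\Big\}
\]
and evolves according to
\begin{equation}\label{system}
\partial_tu_i=\dive\sum_{j\ne i}L_{ij}u_iu_j\nabla(\mu_i-\mu_j),\qquad
\bmu=\ln\bu+\cc B_\eps\bu-A\bu .
\end{equation}
Here $L_{ij}=L_{ji}>0$, the matrices $\cc$ and $A$ are symmetric, and $B_\eps$ is a nonlocal approximation of $-\Delta$ with interaction radius $\eps$. Both $B_\eps$ and the logarithm act componentwise. The chemical potential $\bmu$ is the first variation of
\begin{equation}\label{energy}
E_{\rm NL}(\bu):=\into\Big(\sum_{i=0}^n(u_i\ln u_i-u_i+1)+\frac12\bu\cdot\cc B_\eps\bu-\frac12\bu\cdot A\bu\Big)\dd x .
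\end{equation}
Replacing $B_\eps$ by $-\Delta$ gives the \emph{local system}.

Davoli, Marino, Pietschmann and Zamponi \cite[Theorems 2.4 and 2.6]{DMPZ} constructed weak solutions to \eqref{system} and proved their convergence to solutions of the local system. Our goal is a simpler proof of both results. We first describe the earlier work on which it draws.

\subsubsection*{Cross-diffusion systems with size exclusion}
Without the terms in $\cc$ and $A$, system \eqref{system} is a well-studied model of diffusion with size exclusion, see \cite{HB} and its references. The usual existence proof is the boundedness-by-entropy method \cite{BDPS,J}. One discretizes time, regularizes the equation for $\bmu$, and recovers $\bu\in\Sigma$ from $\bmu$.

\subsubsection*{Cross-diffusion systems with Cahn-Hilliard contributions}
Local multicomponent systems with degenerate mobility were treated in \cite{EG}. The boundedness-by-entropy method was extended to Cahn-Hilliard energies in \cite{EMP}, and to \eqref{system} in \cite{DMPZ}, which contains the only earlier existence proof for \eqref{system} known to us. There $\bu$ is recovered from $\bmu$ through a constrained minimization problem, whose minimizers must be shown to stay away from zero, and each time step is solved with Schauder's theorem. We take from \cite{EMP,DMPZ} the idea of bounding the $L_{ij}$ below by their minimum and finding a gradient estimate in the mixed term of the dissipation.

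\subsubsection*{Nonlocal Cahn-Hilliard equations}
The scalar equation was derived in \cite{GL} from a lattice gas with exchange dynamics, and this picture motivates our approximation. Local limits were obtained in \cite{MRST,DRST} and, with degenerate mobility, in \cite{CES,ES}. They rest on the compactness results of \cite{BBM,Ponce}. We need only a periodic $L^2$ version of these, which we prove directly.

\subsubsection*{Jump equations and logarithmic means}
Approximating diffusion by rescaled jump operators is classical \cite{AMRT}; see \cite{GV,HJP} for cross-diffusion in population models. Logarithmic means give gradient structures to Markov chains \cite{Maas}, jump processes \cite{Erbar} and mass-action reactions \cite{Mielke}. The closest construction to ours is the finite volume scheme of Canc\`es and Gaudeul \cite{CG} for $\cc=A=0$, which uses the logarithmic mean of each species separately. We instead treat the exchange of two particles as a reaction and, as in \cite{Mielke}, take the logarithmic mean of its forward and backward rates. The mixed term of the dissipation can then be computed exactly, see \eqref{key}.

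\subsection*{Contribution and structure of the paper}
The paper makes three contributions.
\begin{itemize}
\item[(a)] We obtain solutions to \eqref{system} as limits of solutions to one ordinary differential equation for $\bu$. No time discretization, elliptic regularization, auxiliary minimization or topological fixed point is needed. One elementary compactness lemma serves both for this limit and for the limit $\eps\to0$.
\item[(b)] The assumptions are weaker than in \cite{DMPZ}. Existence holds for measurable initial data instead of $H^1$ data, and the estimates uniform in $\eps$ hold for $H^1$ data instead of $H^2$ data.
\item[(c)] We give an explicit admissible range of $\eps$. The existence proof in \cite{DMPZ} requires $\eps$ to be small, although the statement of the theorem does not mention this. Our range contains the one covered there, and we show that the statement is false if $\eps$ is left unrestricted.
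\end{itemize}

Section~\ref{sec:setting} contains the setting, two lemmas on Fourier series and the main statements. Section~\ref{sec:existence} contains the existence proof, followed by the counterexample. The local limit is taken in Section~\ref{sec:local}.

\section{Setting of the problem and main results}\label{sec:setting}

\subsection{Formulation of the model}
As in \cite{DMPZ}, the symmetric matrices $A,\cc\in\R^{(n+1)\times(n+1)}$ satisfy $\xi\cdot A\xi\ge0$ and $\xi\cdot\cc\xi\ge\eta_C|\xi|^2$ for all $\xi$, with $\eta_C>0$. We fix a nonnegative $\rho\in C_c^\infty([0,\frac12))$ with
\[
\alpha_d:=\int_{\R^d}\frac{\rho(|z|)}{|z|^2}\dd z<\infty,\qquad \int_{\R^d}\rho(|z|)\dd z=2d .
\]
Let $K_\eps$ be the periodic function equal to $\eps^{-d}\rho(|z|/\eps)|z|^{-2}$ on $[-\frac12,\frac12]^d$, and set
\[
\kappa_\eps:=\into K_\eps\dd z,\qquad B_\eps v:=\kappa_\eps v-K_\eps*v .
\]
For $\eps\le1$ we have $\kappa_\eps=\alpha_d\eps^{-2}$. The operator $B_\eps$ is bounded on $L^\infty(\Om)$, and bounded and symmetric on $L^2(\Om)$. It multiplies the Fourier coefficient $\hat v(k)$, $k\in\Z^d$, by
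\[
b_\eps(k):=\into K_\eps(z)\big(1-\cos(2\pi k\cdot z)\big)\dd z .
\]

The measure $\mathrm d\nu:=\frac12\rho(|z|)|z|^{-2}\dd z$ on $\R^d$ is finite, radial and compactly supported. By the normalization of $\rho$,
\begin{equation}\label{moment}
\int_{\R^d}(y\cdot z)(y'\cdot z)\dd\nu(z)=y\cdot y'\qquad\text{for all }y,y'\in\R^d .
\end{equation}
Let $\HH:=L^2(\Om\times\R^d;\mathrm dx\dd\nu)$. For $h\in(0,1]$ and a function $v$ on $\Om$ we write
\[
\tilde v(x,z):=v(x+hz),\qquad D_hv:=\frac{\tilde v-v}{h}.
\]
A change of variables and Parseval's identity give
\begin{equation}\label{parseval}
\|D_hv\|_\HH^2=\frac12\into\into K_h(x-y)|v(x)-v(y)|^2\dd x\dd y=\sum_{k\in\Z^d}b_h(k)|\hat v(k)|^2 .
\end{equation}

\begin{lemma}\label{lem:symbol}
For all $\eps>0$ and $k\in\Z^d$ we have $0\le b_\eps(k)\le4\pi^2|k|^2$. Moreover,
\[
\lim_{|k|\to\infty}b_\eps(k)=\kappa_\eps,\qquad \lim_{\eps\to0}b_\eps(k)=4\pi^2|k|^2,
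\]
and there is $c_0>0$ such that $b_\eps(k)\ge c_0\min\{|k|^2,\eps^{-2}\}$ for all $k$ and all $\eps\le1$.
\end{lemma}

\begin{proof}
The first limit is the Riemann-Lebesgue lemma. Let $\beta(y):=2\int(1-\cos(2\pi y\cdot z))\dd\nu(z)$. Then $b_\eps(k)\le\eps^{-2}\beta(\eps k)$, with equality for $\eps\le1$. By \eqref{moment} and Taylor's formula, $\beta(y)\le4\pi^2|y|^2$ and $\beta(y)/|y|^2\to4\pi^2$ as $y\to0$. Finally, $\beta$ is continuous, is positive for $y\ne0$, and tends to $\alpha_d>0$ at infinity. Hence $\beta(y)\ge c_0\min\{|y|^2,1\}$.
\end{proof}

\begin{lemma}\label{lem:compact}
Let $h\to0$ along a sequence, and let $v_h\in L^2((0,T)\times\Om)$. Assume that $D_hv_h$ is bounded in $L^2(0,T;\HH)$ and that, for each $k$, $\hat v_h(\cdot,k)$ is bounded in $H^1(0,T)$. Then there is $v\in L^2(0,T;H^1(\Om))$ such that, along a subsequence, $\hat v_h(\cdot,k)\to\hat v(\cdot,k)$ uniformly on $[0,T]$ for each $k$, and
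\[
v_h\to v\ \text{ strongly in }L^2((0,T)\times\Om),\qquad D_hv_h\rightharpoonup z\cdot\nabla v\ \text{ weakly in }L^2(0,T;\HH).
\]
\end{lemma}

\begin{proof}
By the Arzel\`a-Ascoli theorem, every $\hat v_h(\cdot,k)$ converges uniformly along a diagonal subsequence. By \eqref{parseval} and Lemma~\ref{lem:symbol},
\[
\int_0^T\sum_{|k|>R}|\hat v_h(t,k)|^2\dd t\le C(R^{-2}+h^2)\qquad\text{for every }R>0 .
\]
So this subsequence is a Cauchy sequence in $L^2$. Its limit $v$ lies in $L^2(0,T;H^1(\Om))$ by Fatou's lemma in \eqref{parseval}. The $k$-th Fourier coefficient of $D_hv_h$ is $h^{-1}(e^{2\pi\ii hk\cdot z}-1)\hat v_h(t,k)$. It converges in $L^2(\mathrm dt\dd\nu)$ to $2\pi\ii(k\cdot z)\hat v(t,k)$, which is the coefficient of $z\cdot\nabla v$. As $D_hv_h$ is bounded, it converges weakly.
\end{proof}

\subsection{Notions of weak solution and statement of main results}
We use the notions of solution of \cite{DMPZ}.\footnote{We correct two misprints in the weak formulations displayed there, so that they agree with the equations: the term $(A\bu)_j$ is missing in the nonlocal one, and the sign of the fourth-order term is reversed in the local one.} Throughout, $\bu^0\colon\Om\to\Sigma$ is a measurable initial datum.

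\begin{definition}[Solution to the nonlocal system]\label{def:nl}
A pair $(\bu,J)$, with $J=(J_{ij})_{i\ne j}$, solves the nonlocal system if the following conditions hold for all $i\ne j$, where $\bq:=\cc B_\eps\bu$.
\begin{enumerate}
\item $\bu\in\Sigma$ a.e.\ in $(0,T)\times\Om$.
\item $u_i\in L^2(0,T;H^1(\Om))$ and $\partial_tu_i\in L^2(0,T;H^1(\Om)')$.
\item $u_i(t)\to u_i^0$ strongly in $L^2(\Om)$ as $t\to0$.
\item $J_{ij}\in L^2((0,T)\times\Om)^d$, and $J_{ij}=u_iu_j\nabla(q_i-q_j)$ in the sense that
\begin{equation}\label{weakJ}
\int_0^T\!\!\into J_{ij}\cdot\eta\dd x\dd t=-\int_0^T\!\!\into(q_i-q_j)\dive(u_iu_j\eta)\dd x\dd t
\end{equation}
for all bounded $\eta\in L^2(0,T;H^1(\Om)^d)$.
\item For all $\varphi\in L^2(0,T;H^1(\Om))$,
\begin{equation}\label{weak}
\int_0^T\langle\partial_tu_i,\varphi\rangle\dd t=-\sum_{j\ne i}L_{ij}\int_0^T\!\!\into F_{ij}\cdot\nabla\varphi\dd x\dd t,
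\end{equation}
where
\begin{equation}\label{flux}
F_{ij}:=u_j\nabla u_i-u_i\nabla u_j-u_iu_j\nabla\big((A\bu)_i-(A\bu)_j\big)+J_{ij}.
\end{equation}
\end{enumerate}
\end{definition}

Recall that (2) implies $u_i\in C([0,T];L^2(\Om))$, see \cite[Proposition 23.23]{Z}. Thus (3) just says that $\bu(0)=\bu^0$.

Let $X:=\{\xi\in\R^{n+1}:\sum_i\xi_i=0\}$ and $|\xi|_1:=\sum_i|\xi_i|$. Our condition on $\eps$ is
\begin{equation}\label{parabolic}
\kappa_\eps>\kappa_*:=\max_{\xi\in X\setminus\{0\}}\frac{\xi\cdot A\xi-|\xi|_1^2}{\xi\cdot\cc\xi}.
\end{equation}
It holds for all small $\eps$, since $\kappa_\eps\to\infty$, and for every $\eps>0$ if $A=0$. It is a multicomponent form of the parabolicity condition familiar from the scalar equation, see for instance \cite{BH}.

\begin{theorem}\label{thm:existence}
Let $\eps>0$ satisfy \eqref{parabolic}. For every measurable $\bu^0\colon\Om\to\Sigma$, the nonlocal system has a solution $(\bu_\eps,J_\eps)$. Moreover, there are $\eps_0\in(0,1]$ and $C>0$, independent of $\eps$ and $\bu^0$, such that for $\eps\le\eps_0$ and $\bu^0\in H^1(\Om)^{n+1}$ this solution satisfies
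\begin{equation}\label{uniform}
\int_0^T\Big(\|D_\eps\nabla\bu_\eps\|_\HH^2+\sum_{i\ne j}\|J_{\eps,ij}\|_{L^2(\Om)}^2\Big)\dd t\le C\big(1+\|\nabla\bu^0\|_{L^2(\Om)}^2\big).
\end{equation}
\end{theorem}

\begin{remark}\label{rem:range}
No restriction on $\eps$ appears in the statement of \cite[Theorem 2.4]{DMPZ}, but its proof uses one. In \cite[Proposition 3.12]{DMPZ}, the term $\into\nabla\bu:A\nabla\bu$ is absorbed into $\into\nabla\bu:\cc B_\eps\nabla\bu$, up to lower-order terms, by an inequality that holds only for small $\eps$. At high frequencies such an absorption forces $A\le\kappa_\eps\cc$ on $X$, which is strictly stronger than \eqref{parabolic}. So Theorem~\ref{thm:existence} covers every case proved there. Proposition~\ref{prop:counter} shows that the unrestricted statement is false.
\end{remark}

\begin{definition}[Solution to the local system]\label{def:loc}
A function $\bu\in L^2(0,T;H^2(\Om))^{n+1}$ solves the local system if, for some $J$, conditions (1)--(5) of Definition~\ref{def:nl} hold with $\bq:=-\cc\Delta\bu$.
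\end{definition}

\begin{theorem}\label{thm:local}
Let $\eps\to0$ along a sequence. Let $(\bu_\eps,J_\eps)$ be any solutions to the nonlocal system with initial datum $\bu^0$ for which the left-hand side of \eqref{uniform} stays bounded. Then there is a solution $\bu$ to the local system such that, along a subsequence and for every $i$,
\begin{align*}
u_{\eps,i}&\to u_i&&\text{strongly in }L^2(0,T;H^1(\Om))\text{ and weakly in }H^1(0,T;H^1(\Om)'),\\
B_\eps u_{\eps,i}&\rightharpoonup-\Delta u_i&&\text{weakly in }L^2((0,T)\times\Om).
\end{align*}
\end{theorem}

By \eqref{parseval}, the hypothesis consists of two of the five bounds assumed in \cite[Theorem 2.6]{DMPZ}. The solutions of Theorem~\ref{thm:existence} satisfy it whenever $\bu^0\in H^1(\Om)^{n+1}$.

\section{Existence of nonlocal solutions}\label{sec:existence}

In this section $\eps$ is fixed, and we drop it from the notation for solutions. We write $\bp:=\cc B_\eps\bu-A\bu$, so that $\bmu=\ln\bu+\bp$. We replace the gradient in \eqref{system} by $D_h$, prove one a priori estimate, and let $h\to0$.

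\subsection{Approximation by exchange dynamics}
The logarithmic mean $\Lambda(r,s):=\int_0^1r^\tau s^{1-\tau}\dd\tau$ is smooth and symmetric on $(0,\infty)^2$. It satisfies
\[
\Lambda(r,s)\ln\frac rs=r-s,\qquad \min\{r,s\}\le\Lambda(r,s)\le\frac{r+s}2 .
\]
Let $h\in(0,1)$. For $\bu$ with positive components, define on $\Om\times\R^d$
\[
m_{ij}:=\Lambda(\tilde u_iu_j,\,u_i\tilde u_j),\qquad F^h_{ij}:=m_{ij}D_h(\mu_i-\mu_j).
\]
The two arguments of $\Lambda$ correspond to the two ways in which species $i$ and $j$ can be exchanged between $x$ and $x+hz$. This choice gives the exact chain rule
\begin{equation}\label{chain}
m_{ij}D_h(\ln u_i-\ln u_j)=\frac{\tilde u_iu_j-u_i\tilde u_j}h=u_jD_hu_i-u_iD_hu_j,
\end{equation}
and therefore
\begin{equation}\label{fluxh}
F^h_{ij}=u_jD_hu_i-u_iD_hu_j+m_{ij}D_h(p_i-p_j).
\end{equation}
The approximate problem is
\begin{equation}\label{ode}
\partial_tu_i=\frac2h\sum_{j\ne i}L_{ij}\int_{\R^d}F^h_{ij}\dd\nu(z),\qquad u_i(0)=(1-h)u_i^0+\frac h{n+1}.
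\end{equation}
The map $(x,z)\mapsto(x+hz,-z)$ preserves $\mathrm dx\dd\nu$ and interchanges $v$ and $\tilde v$, so it changes the sign of $F^h_{ij}$. Hence \eqref{ode} implies
\begin{equation}\label{weakh}
\into\varphi\,\partial_tu_i\dd x=-\sum_{j\ne i}L_{ij}\big(F^h_{ij},D_h\varphi\big)_\HH\qquad\text{for all }\varphi\in L^2(\Om).
\end{equation}

\begin{proposition}\label{prop:ode}
Problem \eqref{ode} has a solution $\bu^h\in C^1([0,T];L^\infty(\Om)^{n+1})$. It takes values in $\Sigma$, and its components are bounded away from zero.
\end{proposition}

\begin{proof}
For each $\delta>0$, the right-hand side of \eqref{ode} is a bounded Lipschitz map into $L^\infty$ on the subset $\{\delta\le u_i\le1/\delta\text{ for all }i\}$ of $L^\infty(\Om)^{n+1}$. The Picard-Lindel\"of theorem gives a local solution with positive components, which continues as long as it stays in such a set. Since $L_{ij}F^h_{ij}$ is antisymmetric in $i,j$, the identity $\sum_iu_i=1$ is preserved. Thus $\bu\in\Sigma$, and it remains to find a lower bound.

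As $B_\eps$ is bounded on $L^\infty$, the function $\sigma:=hD_h(p_i-p_j)$ satisfies $|\sigma|\le P$, with $P$ independent of time. With $r:=\tilde u_iu_j$ and $s:=u_i\tilde u_j\le u_i$ we have
\[
hF^h_{ij}=\Lambda(r,s)\Big(\ln\frac rs+\sigma\Big)=r-s+\Lambda(r,s)\sigma .
\]
If $r\ge e^Ps$, the middle expression is nonnegative. Otherwise $\Lambda(r,s)\le e^Ps$, and the last expression is at least $-(1+Pe^P)u_i$. Hence $\partial_tu_i\ge-C_hu_i$, and so $u_i(t)\ge e^{-C_hT}h/(n+1)$ for $t\le T$.
\end{proof}

\subsection{A priori estimates}
By \eqref{parabolic} and Lemma~\ref{lem:symbol}, there are $\lambda\in\R$ and $R>0$ such that
\begin{equation}\label{lambda}
\lambda>\kappa_*\qquad\text{and}\qquad b_\eps(k)\ge\lambda\quad\text{for all }|k|>R .
\end{equation}
For small $\eps$ they can be chosen independently of $\eps$. Indeed, by the lower bound in Lemma~\ref{lem:symbol}, the values $\lambda:=|\kappa_*|+1$ and $R:=(\lambda/c_0)^{1/2}$ work for all $\eps\le\eps_0:=\min\{1,1/R\}$.

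\begin{proposition}\label{prop:estimate}
There is a constant $C$, depending only on $\lambda$, $R$, $T$, $n$, $A$, $\cc$ and $\ell:=\min_{i\ne j}L_{ij}$, such that
\begin{equation}\label{apriori}
\int_0^T\Big(\sum_{i\ne j}\|F^h_{ij}\|_\HH^2+\sum_kb_h(k)\big(1+b_\eps(k)\big)|\hat{\bu}^h(t,k)|^2\Big)\dd t\le C\Big(1+\into\bu^0\cdot B_\eps\bu^0\dd x\Big).
\end{equation}
\end{proposition}

\begin{proof}
We write $\bu$ for $\bu^h$. At each point $(t,x,z)$, consider the positive semidefinite form
\[
Q(\xi,\zeta):=\frac12\sum_{i,j}m_{ij}(\xi_i-\xi_j)(\zeta_i-\zeta_j)
\]
on $\R^{n+1}$, and let $\mathcal D(t):=\iint Q(D_h\bmu,D_h\bmu)\dd x\dd\nu$.

\emph{Step 1: the energy controls $\mathcal D$.} Take $\varphi=\mu_i$ in \eqref{weakh}, sum over $i$, and symmetrize in $i,j$. This gives
\[
\frac{\mathrm d}{\mathrm dt}E_{\rm NL}(\bu)=-\frac12\sum_{i\ne j}L_{ij}\iint m_{ij}|D_h(\mu_i-\mu_j)|^2\dd x\dd\nu\le-\ell\,\mathcal D .
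\]
In \eqref{energy}, the nonlocal term has a nonnegative integral and the other terms are bounded on $\Sigma$. Since $B_\eps$ annihilates constants, we obtain
\begin{equation}\label{dissipation}
\int_0^T\mathcal D\dd t\le C\Big(1+\into\bu^0\cdot B_\eps\bu^0\dd x\Big).
\end{equation}
As $m_{ij}\le1$, we have $\sum_{i\ne j}\|F^h_{ij}\|_\HH^2\le2\mathcal D$. This bounds the first term of \eqref{apriori}.

\emph{Step 2: $\mathcal D$ controls the second term.} Sum \eqref{chain} over $j$, using $\sum_ju_j=1$ and $\sum_jD_hu_j=0$. We get $\sum_jm_{ij}D_h(\ln u_i-\ln u_j)=D_hu_i$, that is,
\begin{equation}\label{key}
Q(D_h\ln\bu,\zeta)=D_h\bu\cdot\zeta\qquad\text{for all }\zeta\in\R^{n+1}.
\end{equation}
Since $\sum_i\Lambda(\tilde u_i,u_i)\le1$, the Cauchy-Schwarz inequality gives the Pinsker-type bound
\begin{equation}\label{pinsker}
D_h\bu\cdot D_h\ln\bu=\sum_i\frac{|D_hu_i|^2}{\Lambda(\tilde u_i,u_i)}\ge|D_h\bu|_1^2 .
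\end{equation}
Since $\lambda>\kappa_*$ and the unit sphere of $X$ is compact, there is $\theta\in(0,1)$ such that
\begin{equation}\label{theta}
\Big(1-\frac\theta2\Big)|\xi|_1^2+\xi\cdot(\lambda\cc-A)\xi\ge\theta|\xi|^2\qquad\text{for all }\xi\in X .
\end{equation}
Now expand the inequality $Q(\zeta,\zeta)\ge0$ for $\zeta=D_h\bmu-\theta D_h\ln\bu$. By \eqref{key}, and then by \eqref{pinsker} and \eqref{theta} with $\xi=D_h\bu\in X$,
\begin{align*}
\frac1{2\theta}Q(D_h\bmu,D_h\bmu)&\ge\Big(1-\frac\theta2\Big)D_h\bu\cdot D_h\ln\bu+D_h\bu\cdot D_h\bp\\
&\ge\theta|D_h\bu|^2+D_h\bu\cdot\cc(B_\eps-\lambda)D_h\bu .
\end{align*}
Integrating and using Parseval's identity, we find
\[
\frac{\mathcal D}{2\theta}\ge\sum_kb_h(k)\Big(\theta|\hat{\bu}(k)|^2+\big(b_\eps(k)-\lambda\big)\,\overline{\hat{\bu}(k)}\cdot\cc\hat{\bu}(k)\Big).
\]
For $|k|>R$, \eqref{lambda} shows that the bracket is at least $c(1+b_\eps(k))|\hat{\bu}(k)|^2$, where $c:=\min\{\theta/(1+|\lambda|),\eta_C\}$. For the finitely many $|k|\le R$ we have $|\hat{\bu}(k)|\le1$ and $b_h(k),b_\eps(k)\le4\pi^2R^2$. Therefore
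\[
\sum_kb_h(k)\big(1+b_\eps(k)\big)|\hat{\bu}(k)|^2\le C(1+\mathcal D),
\]
and \eqref{apriori} follows from \eqref{dissipation}.
\end{proof}

\subsection{The limit as \texorpdfstring{$h\to0^+$}{h to 0}}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
By \eqref{apriori} and \eqref{parseval}, $D_h\bu^h$ is bounded in $L^2(0,T;\HH)$. Taking $\varphi=e^{-2\pi\ii k\cdot x}$ in \eqref{weakh} gives $|\partial_t\hat u^h_i(t,k)|\le2\pi|k|\sum_{j\ne i}L_{ij}\|F^h_{ij}\|_\HH$, which is bounded in $L^2(0,T)$. So Lemma~\ref{lem:compact} applies. Along a sequence $h\to0$, we have $\bu^h\to\bu$ strongly and $D_h\bu^h\rightharpoonup z\cdot\nabla\bu$ weakly, where $\bu\in L^2(0,T;H^1(\Om))^{n+1}$ takes values in $\Sigma$.

The operator $B_\eps$ is bounded on $L^2(\Om)$ and commutes with $\nabla$ and $D_h$. Hence $\bq=\cc B_\eps\bu$ belongs to $L^2(0,T;H^1(\Om))^{n+1}$. We may thus define $J_{ij}:=u_iu_j\nabla(q_i-q_j)$ pointwise, and \eqref{weakJ} is an integration by parts. For the same reason, $D_h\bp^h\rightharpoonup z\cdot\nabla\bp$, where $\bp^h:=\cc B_\eps\bu^h-A\bu^h$.

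Next, $\tilde{\bu}^h=\bu^h+hD_h\bu^h\to\bu$ strongly in $L^2(0,T;\HH)$. Since $m_{ij}$ lies between $\tilde u^h_iu^h_j$ and $u^h_i\tilde u^h_j$, it converges strongly to $u_iu_j$. Each term of \eqref{fluxh} is therefore the product of a strongly convergent factor with values in $[0,1]$ and a weakly convergent factor. Consequently
\[
F^h_{ij}\rightharpoonup z\cdot F_{ij}\qquad\text{weakly in }L^2(0,T;\HH),
\]
with $F_{ij}$ as in \eqref{flux}.

Let $\varphi$ be a trigonometric polynomial, so that $D_h\varphi\to z\cdot\nabla\varphi$ in $\HH$. Integrate \eqref{weakh} in time, let $h\to0$ and use \eqref{moment}. For all $t\in[0,T]$,
\[
\into\big(u_i(t)-u_i^0\big)\varphi\dd x=-\sum_{j\ne i}L_{ij}\int_0^t\!\!\into F_{ij}\cdot\nabla\varphi\dd x\dd s .
\]
As $F_{ij}\in L^2$, this gives $\partial_tu_i\in L^2(0,T;H^1(\Om)')$, equation \eqref{weak}, and $u_i(0)=u_i^0$. Thus $(\bu,J)$ is a solution.

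Finally, let $\eps\le\eps_0$, so that the constant in \eqref{apriori} does not depend on $\eps$. Lemma~\ref{lem:symbol} gives $\into\bu^0\cdot B_\eps\bu^0\dd x\le\|\nabla\bu^0\|_{L^2}^2$. Weak lower semicontinuity, \eqref{moment} and Fatou's lemma turn \eqref{apriori} into
\[
\int_0^T\Big(\sum_{i\ne j}\|F_{ij}\|_{L^2}^2+\|\nabla\bu\|_{L^2}^2+\|D_\eps\nabla\bu\|_\HH^2\Big)\dd t\le C\big(1+\|\nabla\bu^0\|_{L^2}^2\big).
\]
Since $|J_{ij}-F_{ij}|\le C|\nabla\bu|$, this proves \eqref{uniform}.
\end{proof}

\subsection{A restriction on \texorpdfstring{$\eps$}{epsilon} is necessary}
The following result is not used in the proof of either theorem. Let $e_0,\dots,e_n$ be the standard basis of $\R^{n+1}$.

\begin{proposition}\label{prop:counter}
Assume that $K_\eps\in W^{1,1}(\Om)$ and that $\xi\cdot(A-\kappa_\eps\cc)\xi>4$ for $\xi:=e_1-e_0$. Then for every $T>0$ there is a smooth datum $\bu^0\colon\Om\to\Sigma$ for which the nonlocal system has no solution.
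\end{proposition}

Both assumptions hold if $\eps\le1$, $\rho$ vanishes near $0$, and $A$ is a large multiple of the identity. For $n=1$ the second assumption is exactly $\kappa_\eps<\kappa_*$, so the threshold in \eqref{parabolic} cannot be lowered. We make no claim about parameters covered by neither Theorem~\ref{thm:existence} nor this proposition.

\begin{proof}
For an integer $N\ge1$, let $v^0:=\frac12+\frac14\sin(2\pi Nx_1)$ and $\bu^0:=e_0+v^0\xi$. Suppose that a solution exists. All constants below are independent of $N$.

The mass of each species is conserved, so $u_i=0$ for $i\ge2$ and $\bu=e_0+v\xi$ with $v:=u_1$. Since $\bq\in L^2(0,T;H^1(\Om))^{n+1}$, the formula for $J_{ij}$ holds pointwise. The equation for $v$ is then
\[
\partial_tv=\dive\big(\phi(v)\nabla v+W\big),\qquad \phi(s):=L_{01}\big(1-s(1-s)\,\xi\cdot(A-\kappa_\eps\cc)\xi\big),
\]
where $W:=-L_{01}(\xi\cdot\cc\xi)\,v(1-v)\,\nabla K_\eps*v$. By assumption, $|W|\le C$ and $\phi(\frac12)<0$. For $g\in C^2([0,1])$, the chain rule, justified by mollifying $v$ in space, gives
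\begin{equation}\label{renorm}
\frac{\mathrm d}{\mathrm dt}\into g(v)\dd x=-\into g''(v)\nabla v\cdot\big(\phi(v)\nabla v+W\big)\dd x .
\end{equation}

First take $g''=\phi$. Young's inequality yields $\int_0^T\|\phi(v)\nabla v\|_{L^2}^2\dd t\le C$. Hence $\partial_tv$ is bounded in $L^2(0,T;H^1(\Om)')$, and
\begin{equation}\label{negative}
\|v(t)-\tfrac12\|_{H^1(\Om)'}\le\|v^0-\tfrac12\|_{H^1(\Om)'}+C\sqrt t\le C\big(N^{-1}+\sqrt t\big).
\end{equation}

Now take $g''=\max\{-\phi,0\}$ with $g(\frac12)=g'(\frac12)=0$. This function is convex and positive away from $\frac12$. Since $g''\le|\phi|$, we have $\int_0^T\|g'(v)\|_{H^1}^2\dd t\le C$. The right-hand side of \eqref{renorm} now equals
\[
\into\big(|\nabla g'(v)|^2-W\cdot\nabla g'(v)\big)\dd x\ge-\frac14\|W\|_{L^2}^2\ge-C .
\]
The number $\gamma:=\frac12\into g(v^0)\dd x$ is positive and independent of $N$. So there is $t_0\in(0,T]$, independent of $N$, such that for a.e.\ $t\le t_0$
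\[
\gamma\le\into g(v)\dd x\le\into(v-\tfrac12)g'(v)\dd x\le C\big(N^{-1}+\sqrt t\big)\|g'(v)\|_{H^1}.
\]
Here we used convexity and \eqref{negative}. It follows that
\[
\ln(1+N^2t_0)=\int_0^{t_0}\frac{\mathrm dt}{N^{-2}+t}\le C\int_0^T\|g'(v)\|_{H^1}^2\dd t\le C,
\]
which is false for large $N$.
\end{proof}

\section{From nonlocal to local}\label{sec:local}

We now apply Lemma~\ref{lem:compact} with $h=\eps$ to the gradients of the solutions. The bound on $B_\eps\bu_\eps$ and the identification of the flux follow the arguments of \cite[Lemmas 2.2 and 4.2]{DMPZ}, which we give in full.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
We may assume $\eps\le1$. Lemma~\ref{lem:symbol} gives $c_0\le b_\eps(k)\le4\pi^2|k|^2$ for $k\ne0$. By \eqref{parseval}, every $v\in H^1(\Om)$ therefore satisfies
\[
\|D_\eps v\|_\HH\le\|\nabla v\|_{L^2}\le c_0^{-1/2}\|D_\eps\nabla v\|_\HH,\qquad \|B_\eps v\|_{L^2}\le\|D_\eps\nabla v\|_\HH .
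\]
Hence $\nabla\bu_\eps$, $B_\eps\bu_\eps$ and the fluxes \eqref{flux} are bounded in $L^2((0,T)\times\Om)$. By \eqref{weak}, $u_{\eps,i}$ is bounded in $H^1(0,T;H^1(\Om)')$.

Lemma~\ref{lem:compact} thus applies to both $\bu_\eps$ and $\nabla\bu_\eps$. Along a subsequence, $u_{\eps,i}\to u_i$ strongly in $L^2(0,T;H^1(\Om))$, weakly in $H^1(0,T;H^1(\Om)')$ and almost everywhere, and $u_i\in L^2(0,T;H^2(\Om))$. The limit takes values in $\Sigma$. It satisfies $\bu(0)=\bu^0$, because the Fourier coefficients converge uniformly in time. Since $b_\eps(k)\to4\pi^2|k|^2$, the bounded sequence $B_\eps\bu_\eps$ converges weakly to $-\Delta\bu$. We may also assume that $J_{\eps,ij}\rightharpoonup J_{ij}$ weakly in $L^2$.

Let $\eta\in L^2(0,T;H^1(\Om)^d)$ be bounded. The strong convergence of the gradients and dominated convergence give
\[
\dive(u_{\eps,i}u_{\eps,j}\eta)\to\dive(u_iu_j\eta)\qquad\text{strongly in }L^2((0,T)\times\Om).
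\]
So \eqref{weakJ} passes to the limit, with $\bq=-\cc\Delta\bu$. In \eqref{flux}, the last term converges weakly in $L^2$ and the others converge strongly, so \eqref{weak} passes to the limit as well. Hence $\bu$ solves the local system.
\end{proof}

\end{document}
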